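\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=11mm,itemsep=1mm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Fi}{\mathcal{F}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\cl}{cl}

\title[Weakly atomic finitely presented lattices]{Bounded homomorphisms and weakly atomic finitely presented lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

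\begin{document}

\begin{abstract}
We show that weak atomicity of finitely presented lattices is decidable, which answers a question of Freese, Je\v{z}ek and Nation. Let $F(P)$ be the lattice freely generated by a finite partial lattice $P$. We prove that all non-trivial intervals of $F(P)$ contain a cover as soon as this holds for those whose endpoints are joins of meets, or meets of joins, of elements of $P$. Whether a given interval contains a cover is determined by a closure procedure on the ideals and filters of $P$. The resulting algorithm runs in exponential time, and the problem is coNP-hard. In contrast, boundedness and projectivity of finitely presented lattices are decidable in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:i}

A lattice is \emph{weakly atomic} if for all $u<v$ the interval $[u,v]$ contains a \emph{cover} $x\prec y$, that is, elements $x<y$ with nothing strictly between them. McKenzie~\cite{McK} linked the covers of finitely generated free lattices to splitting lattices, and Day~\cite{Day77} used this link to prove that finitely generated free lattices are weakly atomic. Finitely presented lattices behave less uniformly. Freese~\cite{Fr} gave an algorithm that finds the covers of a given element in such a lattice, and he constructed a non-trivial finitely presented lattice without any covers.

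This leaves the question whether one can tell from a finite presentation if the presented lattice is weakly atomic. It goes back to the problems on finitely presented lattices in the monograph of Freese, Je\v{z}ek and Nation~\cite{FJN} and, to our knowledge, has remained open. An algorithm for single elements does not settle it: in general there are infinitely many intervals to inspect, and infinitely many candidates for a cover in each of them. We remove both obstacles.

Let us fix the setting. A \emph{partial lattice} is an ordered set $P$ in which some least upper bounds and greatest lower bounds of non-empty finite subsets are singled out as \emph{defined joins} and \emph{defined meets}. The lattice $F(P)$ \emph{freely generated} by $P$ contains $P$ as an ordered subset and is generated by it. Every order preserving map from $P$ into a lattice that respects the defined joins and meets extends to a homomorphism on $F(P)$. A finite presentation can be converted in polynomial time into a finite partial lattice $P$ for which $F(P)$ is the presented lattice; see~\cite[Section 2-3]{FN}. Adding two generators if necessary, we always assume that $P$ has a least element $0$ and a greatest element $1$.

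An \emph{ideal} of $P$ is a non-empty down-set that is closed under defined joins, and \emph{filters} are dual. The ideals form a lattice $\Id(P)$ under inclusion, and the filters form a lattice $\Fil(P)$ under reverse inclusion. By Dean's solution of the word problem (\cite{Dean}, \cite[Theorem 2-3.4]{FN}) the maps
\begin{align*}
 h&\colon F(P)\to\Id(P),\quad w\mapsto\{p\in P\mid p\leq w\},\\
 \bar h&\colon F(P)\to\Fil(P),\quad w\mapsto\{p\in P\mid p\geq w\}
\end{align*}
are epimorphisms, and all non-empty finite $S,T\subseteq F(P)$ satisfy \emph{Dean's condition}
\begin{equation}\label{eq:D}\tag{D}
 \bigwedge S\leq\bigvee T\ \Rightarrow\
 \begin{cases}
 s\leq\bigvee T \text{ for some } s\in S, \text{ or}\\
 \bigwedge S\leq t \text{ for some } t\in T, \text{ or}\\
 \bigwedge S\leq p\leq\bigvee T \text{ for some } p\in P.
 \end{cases}
\end{equation}
An epimorphism $f\colon A\to L$ is \emph{lower bounded} if each $x\in L$ has a least preimage $\beta_f(x)$, \emph{upper bounded} if each $x\in L$ has a greatest preimage $\alpha_f(x)$, and \emph{bounded} if both hold. A finitely generated lattice is called (lower, upper) bounded if it is the image of a finitely generated free lattice under an epimorphism of the respective kind.

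Our main result answers the question above.

\begin{theorem}\label{thm:main}
It is decidable in exponential time whether a finitely presented lattice is weakly atomic.
\end{theorem}

The proof, in Section~\ref{sec:dec}, rests on two further theorems. The first reduces weak atomicity to finitely many intervals. For $W\subseteq F(P)$ let $W^\vee$ and $W^\wedge$ be the sets of joins and of meets of non-empty finite subsets of $W$. Call an ideal $I\neq P$ \emph{irreducible} if there is a least ideal $I^*$ that properly contains it, and use the same terminology for filters.

\begin{theorem}\label{thm:crit}
For a finite partial lattice $P$ the following are equivalent:
\begin{enumerate}
\item\label{it:wa} $F(P)$ is weakly atomic.
\item\label{it:fin} If $u<v$ both lie in $P^{\wedge\vee}$ or both lie in $P^{\vee\wedge}$, then $[u,v]$ contains a cover.
\item\label{it:abc} The following three conditions hold:
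\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{(\alph*)},leftmargin=8mm]
\item\label{it:a} For all $p\not\leq p'$ in $P$ the interval $[p',p\vee p']$ contains a cover.
\item\label{it:b} For every irreducible ideal $I$, the set $I^*\setminus I$ has a least element or $h^{-1}(I)$ has a greatest element.
\item\label{it:c} For every irreducible filter $U$, the set $U^*\setminus U$ has a greatest element or $\bar h^{-1}(U)$ has a least element.
\end{enumerate}
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:crit} in Section~\ref{sec:crit}. The sets in~\ref{it:fin} cannot be replaced by $P^\vee$ and $P^\wedge$, as the next example shows.

\begin{example}\label{ex:M3}
Let $P=\{0,a,b,c,1\}$ be ordered as the diamond $M_3$, with all joins defined and no meets. Then $P^\vee=P\subseteq P^\wedge$, and every non-trivial interval of $F(P)$ with endpoints in $P^\wedge$ contains a cover. However $[a\vee(b\wedge c),1]$ is non-trivial and contains none. Both assertions are verified in Section~\ref{sec:join}.
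\end{example}

The second theorem deals with a single interval and is also proved in Section~\ref{sec:dec}.

\begin{theorem}\label{thm:interval}
Given a finitely presented lattice and terms for two of its elements $u<v$, it is decidable in exponential time whether $[u,v]$ contains a cover.
\end{theorem}

In particular one can decide whether a finitely presented lattice has any covers at all.

Our method comes from DeMeo, Mayr and Ru\v{s}kuc~\cite{DMR}. For an epimorphism onto a lattice with~\eqref{eq:D} they approximate greatest and least preimages inside the finite layers formed by alternating joins and meets of generators. They use~\eqref{eq:D} to control how the approximations interact with the operations, and conclude that boundedness is settled at the generators~\cite[Lemma 2.3, Corollary 2.4]{DMR}. We apply this idea to homomorphisms \emph{out of} $F(P)$. Here~\eqref{eq:D} shows that the obstructions to building a finite image by doubling intervals all lie in $P$ (Lemmas~\ref{lem:drop} and~\ref{lem:step}). The approximations to the greatest preimages under $h$ need not stabilize, but they can be handled one layer at a time (Claim~\ref{cl:layer}).

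The other ingredient is Day's doubling construction~\cite{Day70}, which he applied to finitely presented lattices in~\cite{Day92}. The closest recent work that we know is the decision procedure of Nation and Paolini~\cite{NP} for the universal theory of free lattices. It also combines doubling with boundedness, but it searches for projective images of $F(P)$. The finite images that matter for covers need not even be bounded lattices.

When no meets are defined in $P$, conditions~\ref{it:a} and~\ref{it:c} hold automatically. Recall that a lattice is \emph{join semidistributive} if $x\vee y=x\vee z$ implies $x\vee y=x\vee(y\wedge z)$.

\begin{corollary}\label{cor:sd}
Let $S$ be a finite join semidistributive lattice. Then the lattice freely generated by $S$ as a join-semilattice is weakly atomic.
\end{corollary}

For Boolean $S$ this is a free lattice with a new least element adjoined, and we recover Day's theorem. Partial lattices without meets also provide a lower bound for Theorem~\ref{thm:main}.

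\begin{theorem}\label{thm:hard}
Deciding whether $F(P)$ is weakly atomic is coNP-hard, even for partial lattices $P$ in which no meets are defined.
\end{theorem}

Corollary~\ref{cor:sd} and Theorem~\ref{thm:hard} are proved in Section~\ref{sec:join}. A related hardness result, on recognizing convex geometries, is due to Bichoupan~\cite{Bi}. We leave open the exact complexity of weak atomicity between these two bounds.

Boundedness turns out to be easier. Its decidability for finitely presented lattices is due to Freese and Nation (see~\cite[page 251]{FJN}), and~\cite{DMR} gives an exponential time algorithm. In Section~\ref{sec:poly} we improve this as follows.

\begin{theorem}\label{thm:poly}
Lower boundedness, upper boundedness and projectivity of finitely presented lattices are decidable in polynomial time.
\end{theorem}

\section{Covers come from bounded homomorphisms}\label{sec:cov}

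From now on $P$ is a finite partial lattice and $F:=F(P)$. All statements have duals, which we use freely. Up to a shift of indices we follow~\cite{DMR} and set
\[ H_0:=P,\qquad G_k:=H_k^\vee,\qquad H_{k+1}:=G_k^\wedge\qquad(k\in\N). \]
These finite sets form an ascending chain with union $F$. The greatest element of $G_k$ below $w\in F$ is
\[ \sigma_k(w):=\bigvee\{e\in H_k\mid e\leq w\}. \]
The first two lemmas are essentially known (see~\cite{McK,Fr} and~\cite[Section 5]{DMR}). We include the short proofs since their details are needed later.

\begin{lemma}\label{lem:sigma}
Let $k\in\N$ and $u,v\in F$.
\begin{enumerate}
\item\label{it:s1} If $e\in H_{k+1}$ and $e\leq u\vee v$, then $e\leq u$ or $e\leq v$ or $e\leq\sigma_k(u\vee v)$.
\item\label{it:s2} $\sigma_k(u\vee v)=\sigma_k(u)\vee\sigma_k(v)$.
\item\label{it:s3} $\sigma_k$ is a lower bounded epimorphism onto the finite lattice $(G_k,\leq)$ and fixes $G_k$ pointwise.
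\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:s1} Write $e$ as a meet of elements of $G_k$. If $e\not\leq u$ and $e\not\leq v$, then~\eqref{eq:D} puts one of these meetands or an element of $P$ between $e$ and $u\vee v$. In either case this element is in $G_k$.

\ref{it:s2} Only $\leq$ needs proof. For $k=0$ we have $\sigma_0(w)=\bigvee h(w)$, and the assertion follows from $h(\sigma_0(u)\vee\sigma_0(v))=h(u)\vee h(v)=h(u\vee v)$. Assume it holds for $k$. Then by~\ref{it:s1} each $e\in H_{k+1}$ below $u\vee v$ is below $\sigma_{k+1}(u)\vee\sigma_{k+1}(v)$.

\ref{it:s3} The meet of $x,y$ in $G_k$ is $\sigma_k(x\wedge y)$, so $\sigma_k$ preserves meets. Each $x\in G_k$ is its own least preimage.
\end{proof}

Let $\B$ be the class of bounded epimorphisms from $F$ onto finite lattices. For $f\colon F\to L$ in $\B$ we have $\beta_f(x)\leq w$ if and only if $x\leq f(w)$. Thus $\beta_f$ preserves joins, and dually $\alpha_f$ preserves meets. Following a lower bounded epimorphism by an epimorphism between finite lattices gives a lower bounded epimorphism. Also, for $f,g\in\B$ the map $w\mapsto(f(w),g(w))$ onto its image is in $\B$, the least preimage of $(x,y)$ being $\beta_f(x)\vee\beta_g(y)$.

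We say that $f$ \emph{separates} the pair $(u,v)$ if $f(u)\not\leq f(v)$, and that $(u,v)$ is \emph{separable} if some $f\in\B$ separates it. Any finitely many separable pairs are separated by a single member of $\B$. If $(u,v)$ is separable, then so is $(u',v')$ for all $u'\geq u$ and $v'\leq v$.

\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item\label{it:c1} If $x\prec y$ in $F$, then there is a largest congruence $\psi$ of $F$ with $(x,y)\notin\psi$, and the natural map $F\to F/\psi$ is in $\B$.
\item\label{it:c2} A pair $(u,v)$ is separable if and only if $[v,u\vee v]$ contains a cover.
\end{enumerate}
In particular $F$ is weakly atomic if and only if all pairs $(u,v)$ with $u\not\leq v$ are separable.
\end{lemma}

\begin{proof}
\ref{it:c1} If a join of congruences contains $(x,y)$, then there is a chain from $x$ to $y$ each of whose steps lies in one of the congruences. Since $x\prec y$, one of them contains $(x,y)$. So $\psi$ exists. For $k$ with $x,y\in G_k$ we have $\ker\sigma_k\subseteq\psi$. Hence $F/\psi$ is finite and $F\to F/\psi$ is lower bounded. By duality it is upper bounded.

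\ref{it:c2} A cover in $[v,u\vee v]$ yields a separating map by~\ref{it:c1}. For the converse let $f\colon F\to L$ be in $\B$, let $a\prec b$ in $L$, and let $f(v)\leq a$. Then
\begin{equation}\label{eq:cover}
 (v\vee\beta_f(b))\wedge\alpha_f(a)\ \prec\ v\vee\beta_f(b).
\end{equation}
Indeed the two sides are above $v$ and have images $a$ and $b$. An element between them equals the left side if its image is $a$, and the right side if its image is $b$. If $f$ separates $(u,v)$, we can choose $a\prec b$ in $[f(v),f(u\vee v)]$, and then~\eqref{eq:cover} lies in $[v,u\vee v]$.
\end{proof}

Let $L$ be a finite lattice. We write $q_*$ for the lower cover of a join irreducible $q$, and $m^*$ for the upper cover of a meet irreducible $m$. For distinct join irreducibles $q,r$ write $q\to r$ if there is $c\in L$ with $q\leq r\vee c$ and $q\not\leq r_*\vee c$. This is the dependency relation of~\cite[Chapter II]{FJN}, from where we take the following facts.
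\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{it:L1} If a join irreducible $q$ is below $\bigvee C$ but below no member of $C$, then $q\leq\bigvee R$ for a set $R$ of join irreducibles such that each $r\in R$ is below a member of $C$ and satisfies $q\to r$.
\item\label{it:L2} The map $\mu\mapsto\{q\mid(q_*,q)\in\mu\}$ is an order isomorphism from the congruences of $L$ onto the sets $Q$ of join irreducibles for which $q\to r\in Q$ implies $q\in Q$.
\item\label{it:L3} $L$ is lower bounded if and only if $\to$ has no cycles.
\end{enumerate}

The next lemma says that dependency leads down through the layers.

\begin{lemma}\label{lem:drop}
Let $f\colon F\to L$ be a lower bounded epimorphism onto a finite lattice, and let $q\to r$ in $L$. If $\beta_f(q)\in H_{k+1}$, then $\beta_f(r)\in H_k$. In particular $\beta_f(q)\in P$ for every $q$ on a cycle of $\to$.
\end{lemma}

\begin{proof}
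Write $\beta:=\beta_f$ and let $c$ witness $q\to r$. Then $q\not\leq r$ and $q\not\leq c$. So $\beta(q)$ is below $\beta(r)\vee\beta(c)$ but below neither joinand, and Lemma~\ref{lem:sigma} gives
\[ \beta(q)\leq\sigma_k\beta(r)\vee\sigma_k\beta(c). \]
Applying $f$ we get $q\leq f\sigma_k\beta(r)\vee c$. Hence $f\sigma_k\beta(r)$ is below $r$ but not below $r_*$, and so equals $r$. As $r$ is join irreducible, some $e\in H_k$ with $e\leq\beta(r)$ has $f(e)=r$. Thus $\beta(r)=e\in H_k$. The last assertion follows by going around the cycle repeatedly.
\end{proof}

New members of $\B$ are obtained by doubling. For $s\leq t$ in a lattice $L$ let
\[ L[s,t]:=(L\setminus[s,t])\cup([s,t]\times\{0,1\}), \]
let $\pi\colon L[s,t]\to L$ be the natural projection, and set
\begin{align*}
 L^+&:=([s,t]\times\{1\})\cup\{x\in L\setminus[s,t]\mid x\geq s\},\\
 L^-&:=([s,t]\times\{0\})\cup\{x\in L\setminus[s,t]\mid x\leq t\}.
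\end{align*}
Order $L[s,t]$ by
\begin{equation}\label{eq:double}
 x\leq y\quad\Leftrightarrow\quad\pi(x)\leq\pi(y)\text{ and }(x,y)\notin L^+\times L^-.
\end{equation}
By~\cite{Day70} this is a lattice and $\pi$ is an epimorphism. The sets $L^+$ and $L^-$ are disjoint; they are the filter generated by $(s,1)$ and the ideal generated by $(t,0)$.

For filters $U\subseteq A$ and ideals $V\subseteq B$ of $P$ we say that $(U,V)$ \emph{splits} $(A,B)$ if $A\cup B$ is the disjoint union of $U$ and $V$.

\begin{lemma}\label{lem:lift}
Let $f\colon F\to L$ be in $\B$, let $s\leq t$ in $L$, and set
\[ A:=\{p\in P\mid f(p)\geq s\},\qquad B:=\{p\in P\mid f(p)\leq t\}. \]
If $(U,V)$ splits $(A,B)$, then there is a homomorphism $g\colon F\to L[s,t]$ with
\[ \pi g=f,\qquad P\cap g^{-1}(L^+)=U,\qquad P\cap g^{-1}(L^-)=V. \]
As a map onto its image, $g$ is in $\B$.
\end{lemma}

\begin{proof}
For $p\in A\cap B$ let $g(p)$ be $(f(p),1)$ if $p\in U$ and $(f(p),0)$ if $p\in V$. For all other $p\in P$ let $g(p):=f(p)$. Then $g(p)\in L^+$ exactly for $p\in U$, and $g(p)\in L^-$ exactly for $p\in V$. No element of $U$ is below an element of $V$, so $g$ preserves order by~\eqref{eq:double}.

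Let $p=\bigvee T$ be a defined join and $x:=\bigvee g(T)$. Then $x\leq g(p)$ and $\pi(x)=f(p)$. If $g(p)\not\leq x$, then $p\in U$ and $x\in L^-$ by~\eqref{eq:double}. The latter gives $T\subseteq V$ and so $p\in V$, a contradiction. Hence $g$ preserves defined joins, and dually defined meets. It extends to a homomorphism on $F$ with $\pi g=f$.

The next step follows Day~\cite{Day77}. Let $e$ be the meet of those elements of the finite set $P\cup\beta_f(L)$ that $g$ maps into $L^+$. Then $g(e)\in L^+$. We show by induction on a term for $w$ that $g(w)\in L^+$ implies $e\leq w$. This is clear for generators, for meets, and for joins in which a joinand is mapped into $L^+$. So let $w=w_1\vee w_2$ with $g(w_1),g(w_2)\notin L^+$. By~\eqref{eq:double} we have $g(w_i)\leq g\beta_ff(w_i)$. Hence $\beta_ff(w)=\beta_ff(w_1)\vee\beta_ff(w_2)$ is mapped into $L^+$, and $e\leq\beta_ff(w)\leq w$.

Now by~\eqref{eq:double} the least $w$ with $g(w)\geq x$ is $\beta_f\pi(x)$ for $x\notin L^+$, and it is $\beta_f\pi(x)\vee e$ for $x\in L^+$. So $g$ is lower bounded, and dually upper bounded.
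\end{proof}

\section{Finitely many intervals determine weak atomicity}\label{sec:crit}

We first examine the two alternatives in condition~\ref{it:b}.

\begin{lemma}\label{lem:irr}
Let $I$ be an irreducible ideal of $P$.
\begin{enumerate}
\item\label{it:i1} Assume $h^{-1}(I)$ has a greatest element $m$, and let $p\in I^*\setminus I$. Then every $w$ with $h(w)\subseteq I$ is below $m$, and $m\vee p$ is the least element strictly above $m$.
\item\label{it:i2} Let $p_1,p_2$ be distinct minimal elements of $I^*\setminus I$ and $w:=\bigvee I\vee(p_1\wedge p_2)$. Then $h(w)=I$. If $(p_1,w)$ is separable, then $h^{-1}(I)$ has a greatest element.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:i1} If $h(w)\subseteq I$, then $h(w\vee m)=I$ and so $w\leq m$. If $x>m$, then $h(x)\supsetneq I$ and so $p\leq x$.

\ref{it:i2} All common lower bounds of $p_1,p_2$ in $P$ lie in $I$. Hence $h(w)=I$. Assume $f\colon F\to L$ in $\B$ separates $(p_1,w)$. Choose $m\geq f(w)$ maximal with $f(p_1)\not\leq m$. Then $m$ is meet irreducible and $m^*=m\vee f(p_1)$. The ideal
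\[ h(\alpha_f(m))=\{p\in P\mid f(p)\leq m\} \]
contains $I$ but not $p_1$, so it equals $I$. The ideal $\{p\in P\mid f(p)\leq m^*\}$ is strictly larger and therefore contains $p_2$.

For $i=1,2$ choose $q_i\leq f(p_i)$ minimal with $q_i\not\leq m$. Then $q_i$ is join irreducible, $(q_i)_*\leq m$ and $q_i\vee m=m^*$. Further $q_1\neq q_2$ because $f(p_1)\wedge f(p_2)\leq m$. So $m$ witnesses $q_1\to q_2\to q_1$, and $\beta_f(q_1)\in P$ by Lemma~\ref{lem:drop}. This element is below $p_1$ and not in $I$, whence $\beta_f(q_1)=p_1$.

Now let $x\in h^{-1}(I)$. Then $h(x\vee\alpha_f(m))=I$ does not contain $p_1=\beta_f(q_1)$, which means $q_1\not\leq f(x)\vee m$. Since $q_1\leq m^*$, it follows that $f(x)\leq m$. Thus $\alpha_f(m)$ is the greatest element of $h^{-1}(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
The implication \ref{it:wa}$\Rightarrow$\ref{it:fin} is trivial.

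For \ref{it:fin}$\Rightarrow$\ref{it:abc} note that~\ref{it:a} is a special case of~\ref{it:fin}. If $I$ is irreducible and $I^*\setminus I$ has no least element, take $p_1,p_2,w$ as in Lemma~\ref{lem:irr}\ref{it:i2}. Then $w<w\vee p_1$ both lie in $P^{\wedge\vee}$. So $(p_1,w)$ is separable by Lemma~\ref{lem:cover}, and $h^{-1}(I)$ has a greatest element. This proves~\ref{it:b}, and~\ref{it:c} is dual.

For \ref{it:abc}$\Rightarrow$\ref{it:wa} we show in two claims that every pair $(u,v)$ with $u\not\leq v$ is separable.

\begin{claim}\label{cl:layer}
If $p\in P$, $w\in F$ and $p\not\leq w$, then $(p,w)$ is separable.
\end{claim}

\begin{proof}
For $w\in H_0$ this is~\ref{it:a}. If the claim holds for all $w\in G_k$, then it holds for their meets, that is, for all $w\in H_{k+1}$. So we assume it for $H_k$ and prove it for $G_k$. For an ideal $I$ let
\[ w_I:=\bigvee\{e\in H_k\mid h(e)\subseteq I\} \]
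be the greatest element of $G_k$ in $h^{-1}(I)$. It suffices to show that $(p,w_I)$ is separable for all $p\notin I$. We do so by downward induction on $I$, the case $I=P$ being vacuous.

Let $p\notin I$. If $p\notin I'$ for some ideal $I'\supsetneq I$, then we are done by induction since $w_I\leq w_{I'}$. Otherwise $I$ is irreducible and $p\in I^*\setminus I$. By~\ref{it:b} there are two cases.

{\bf Case 1:} {\it $h^{-1}(I)$ has a greatest element $m$.} Then $w_I\leq m\prec m\vee p$ by Lemma~\ref{lem:irr}\ref{it:i1}, and $(p,w_I)$ is separable by Lemma~\ref{lem:cover}.

{\bf Case 2:} {\it $I^*\setminus I$ has a least element $q$.} By the two induction hypotheses there is $f\colon F\to L$ in $\B$ that separates
\[ (q,e)\text{ for all }e\in H_k\text{ with }q\not\leq e,\qquad (p',w_{I^*})\text{ for all }p'\in P\setminus I^*. \]
Let $s:=f(q)$ and $t:=f(w_{I^*})$. Then $s\leq t$, and the sets in Lemma~\ref{lem:lift} are $A=\bar h(q)$ and $B=I^*$. Since $q\notin I$ and $I^*\setminus I\subseteq A$, the pair $(A,I)$ splits $(A,B)$. Let $g\colon F\to L[s,t]$ be the corresponding homomorphism.

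As $p\geq q$, we have $g(p)\in L^+$. If $e\in H_k$ and $h(e)\subseteq I$, then $q\not\leq e\leq w_{I^*}$. So $s\not\leq f(e)\leq t$ and $g(e)\in L^-$. Taking the join over all such $e$ gives $g(w_I)\in L^-$. Hence $g$ separates $(p,w_I)$.
\end{proof}

Dually, \ref{it:a} and~\ref{it:c} imply that $(w,p)$ is separable whenever $w\not\leq p$. The remaining step is Day's argument for free lattices.

\begin{claim}
If $u,v\in F$ and $u\not\leq v$, then $(u,v)$ is separable.
\end{claim}

\begin{proof}
We use induction on the total length of terms for $u$ and $v$. If $u$ or $v$ is in $P$, then Claim~\ref{cl:layer} or its dual applies. If $u=u_1\vee u_2$, then $u_i\not\leq v$ for some $i$ and induction applies. The case that $v$ is a meet is dual.

So let $u=u_1\wedge u_2$ and $v=v_1\vee v_2$. Choose $f\colon F\to L$ in $\B$ that separates the pairs $(u_i,v)$ and $(u,v_i)$ for $i=1,2$, as well as all $(u,p)$ with $u\not\leq p\in P$ and all $(p,v)$ with $v\not\geq p\in P$. We may assume $s:=f(u)\leq f(v)=:t$. The sets in Lemma~\ref{lem:lift} are $A=\bar h(u)$ and $B=h(v)$. They are disjoint, so $(A,B)$ splits itself. Let $g\colon F\to L[s,t]$ be the corresponding homomorphism. From $s\leq f(u_i)\not\leq t$ we get $g(u_i)\in L^+$ for $i=1,2$, and hence $g(u)\in L^+$. Dually $g(v)\in L^-$. So $g$ separates $(u,v)$.
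\end{proof}

By Lemma~\ref{lem:cover} the lattice $F$ is weakly atomic.
\end{proof}

\section{Deciding weak atomicity}\label{sec:dec}

Our aim is to describe all of $\B$ by splittings, starting from one computable map. Only finitely many congruences of $F$ contain $\ker h$ or $\ker\bar h$. Consider those among them that are kernels of members of $\B$, and let $f_0\in\B$ have their intersection as its kernel. By Lemma~\ref{lem:cover}\ref{it:c1},
\begin{equation}\label{eq:f0}
 \text{if } x\prec y \text{ and } \bigl(h(x),\bar h(x)\bigr)\neq\bigl(h(y),\bar h(y)\bigr), \text{ then } f_0(x)\neq f_0(y).
\end{equation}
The next lemma shows that every minimal refinement below $\ker f_0$ has the form~\eqref{eq:double}.

\begin{lemma}\label{lem:step}
Let $g\colon F\to L$ be in $\B$, let $\mu$ be an atom in the congruence lattice of $L$, and let $\nu\colon L\to L/\mu$ be the natural map. Assume $\ker\nu g\subseteq\ker f_0$. Then there are $q\not\leq m$ in $L$ such that for all $x,y\in L$
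\begin{equation}\label{eq:step}
 x\leq y\quad\Leftrightarrow\quad\nu(x)\leq\nu(y)\text{ and not }(q\leq x\text{ and }y\leq m).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be the set of join irreducibles $q$ of $L$ with $(q_*,q)\in\mu$. Suppose $p:=\beta_g(q)$ is in $P$ for some $q\in Q$. By~\eqref{eq:cover} with $v=0$, the element $p$ has a lower cover $x$ with $g(x)=q_*$. Then $\nu g$, and hence $f_0$, identifies $x$ and $p$. Since $h(x)\neq h(p)$, this contradicts~\eqref{eq:f0}. Thus $\beta_g(Q)$ is disjoint from $H_0$.

Choose $q\in Q$ with $\beta_g(q)\in H_{k+1}$ for the least possible $k$. By Lemma~\ref{lem:drop} there is no $r\in Q$ with $q\to r$. So $Q\setminus\{q\}$ corresponds to a congruence by~\ref{it:L2}. As $\mu$ is an atom, $Q=\{q\}$. Dually there is a unique meet irreducible $m$ with $(m,m^*)\in\mu$.

Let $\nu(x)\leq\nu(y)$ and $x\not\leq y$. Take $r\leq x$ minimal with $r\not\leq y$. Then $r$ is join irreducible and $r_*=r\wedge y$ is congruent to $r$ modulo $\mu$. Hence $r=q$, so that $q\leq x$ and $q\not\leq y$. Dually $y\leq m$. The choice $x=m^*$, $y=m$ shows $q\not\leq m$, and~\eqref{eq:step} follows.
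\end{proof}

For $f\colon F\to L$ in $\B$ define a set of ideals and a set of filters of $P$ by
\begin{align*}
 \I_f&:=\bigl\{\{p\in P\mid f(p)\leq x\}\bigm|x\in L\bigr\},\\
 \Fi_f&:=\bigl\{\{p\in P\mid f(p)\geq x\}\bigm|x\in L\bigr\}.
\end{align*}
Both are closed under intersection, and both can only grow when $\ker f$ shrinks. Let $\I\subseteq\Id(P)$ and $\Fi\subseteq\Fil(P)$ be the smallest sets such that
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{it:C1} $\I_{f_0}\subseteq\I$ and $\Fi_{f_0}\subseteq\Fi$;
\item\label{it:C2} $\I$ and $\Fi$ are closed under intersection;
\item\label{it:C3} if $(A,B)\in\Fi\times\I$ and $(U,V)$ splits $(A,B)$, then $(U,V)\in\Fi\times\I$.
\end{enumerate}

\begin{lemma}\label{lem:closure}
We have $\I=\bigcup_{f\in\B}\I_f$ and $\Fi=\bigcup_{f\in\B}\Fi_f$. Consequently a pair $(p,p')$ of elements of $P$ is separable if and only if some $I\in\I$ contains $p'$ but not $p$.
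\end{lemma}

\begin{proof}
The two unions are directed, so they satisfy~\ref{it:C1} and~\ref{it:C2}. For~\ref{it:C3} we may assume that $A$ and $B$ are given by elements $s$ and $t$ as in Lemma~\ref{lem:lift} for a single $f\in\B$. If $A\cap B=\emptyset$, then $(U,V)=(A,B)$. Otherwise $s\leq t$, and that lemma provides $g$. Since $g(\bigvee V)\in L^-$, we get $V=\{p\in P\mid g(p)\leq g(\bigvee V)\}\in\I_g$. Dually $U\in\Fi_g$. This proves the inclusions $\subseteq$.

For the converse it suffices to consider $g\colon F\to L$ in $\B$ with $\ker g\subseteq\ker f_0$. We use induction on $|L|$. If $\ker g=\ker f_0$, then~\ref{it:C1} applies. Otherwise choose $\mu,\nu,q,m$ as in Lemma~\ref{lem:step} and set $f:=\nu g$. By induction $\I_f\subseteq\I$ and $\Fi_f\subseteq\Fi$. Define
\begin{align*}
 U&:=\{p\in P\mid g(p)\geq q\},& A&:=\{p\in P\mid f(p)\geq\nu(q)\},\\
 V&:=\{p\in P\mid g(p)\leq m\},& B&:=\{p\in P\mid f(p)\leq\nu(m)\}.
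\end{align*}
Then $U\cap V=\emptyset$, and~\eqref{eq:step} yields $A\setminus U\subseteq V$ and $B\setminus V\subseteq U$. So $(U,V)$ splits $(A,B)$, and $(U,V)\in\Fi\times\I$ by~\ref{it:C3}.

Let $x\in L$ and $I:=\{p\in P\mid f(p)\leq\nu(x)\}\in\I_f$. By~\eqref{eq:step} the ideal $\{p\in P\mid g(p)\leq x\}$ equals $I$ if $x\not\leq m$, and it equals $I\cap V$ if $x\leq m$. Hence $\I_g\subseteq\I$, and dually $\Fi_g\subseteq\Fi$.
\end{proof}

It remains to compute $f_0$. For this we bound the length of the usual iteration for least preimages~\cite[Section II.1]{FJN}. Given an epimorphism $f\colon F\to L$ onto a finite lattice, define $b_k\colon L\to F$ by
\begin{align*}
 b_0(x)&:=\bigwedge\{p\in P\mid f(p)\geq x\},\\
 b_{k+1}(x)&:=\bigwedge\{b_k(y)\vee b_k(z)\mid y,z\in L,\ y\vee z\geq x\}.
\end{align*}

\begin{lemma}\label{lem:test}
The map $f$ is lower bounded if and only if $b_{|L|}=b_{|L|+1}$.
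\end{lemma}

\begin{proof}
Each $b_k$ preserves order, $fb_k(x)\geq x$, and $b_{k+1}(x)\leq b_k(x)$. Induction on terms shows that for every $w\in F$ there is $k$ with $b_kf(w)\leq w$. If $b_k=b_{k+1}$, then the sequence is constant from $k$ on, and so $b_k(x)$ is the least preimage of $x$.

Conversely let $f$ be lower bounded and $\beta:=\beta_f$. The sets
\[ Z_k:=\{x\in L\mid b_k(x)=\beta(x)\} \]
form an ascending chain, and $Z_0$ contains every $x$ with $\beta(x)\in P$, in particular the least element of $L$. It suffices to show that $Z_k=Z_{k+1}$ implies $Z_k=L$.

Assume $Z_k=Z_{k+1}\neq L$. For $y,z\in Z_k$ we have $b_{k+1}(y\vee z)\leq\beta(y)\vee\beta(z)=\beta(y\vee z)$, so $Z_k$ is closed under joins. Hence there is a join irreducible $q\notin Z_k$. Choose it with $\beta(q)\in H_j$ for the least possible $j$. Then $j\geq1$, and by Lemma~\ref{lem:drop} all $r$ with $q\to r$ lie in $Z_k$.

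We show by induction on a term for $w$ that $f(w)\geq q$ implies $b_{k+1}(q)\leq w$. The only non-trivial case is $w=w_1\vee w_2$ with $q\not\leq f(w_1)$ and $q\not\leq f(w_2)$. By~\ref{it:L1} there are $y_1,y_2\in Z_k$ with $y_i\leq f(w_i)$ and $q\leq y_1\vee y_2$. Then $b_{k+1}(q)\leq\beta(y_1)\vee\beta(y_2)\leq w$ as required. Taking $w=\beta(q)$ gives $q\in Z_{k+1}$, a contradiction.
\end{proof}

We can now assemble the algorithms.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:interval}]
Let $n:=|P|$. The lattice $\Id(P)$ has at most $2^n$ elements. Its join irreducibles are principal ideals, so it has at most $2^n$ congruences by~\ref{it:L2}. The same bounds hold for $\Fil(P)$.

For each quotient $L$ of these two lattices we test the induced map $F\to L$ with Lemma~\ref{lem:test} and its dual. All elements $b_k(x)$ with $k\leq|L|+1$ are obtained from $P$ by a number of binary joins and meets that is polynomial in $|L|+n$. Add a generator and a defining relation for each intermediate result. The test then becomes a list of instances of the uniform word problem for lattices, which is solvable in polynomial time~\cite{Co}. Note that $f_0(F)$ is a quotient of a sublattice of $\Id(P)\times\Fil(P)$. So we obtain $f_0$, $\I_{f_0}$ and $\Fi_{f_0}$ in time $2^{O(n)}$. Closing under~\ref{it:C2} and~\ref{it:C3} takes at most $2^{n+1}$ rounds, each of which inspects at most $16^n$ quadruples of subsets of $P$. Hence $\I$ is computable in time $2^{O(n)}$.

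For Theorem~\ref{thm:interval} add generators for $u$ and $v$ to the presentation, so that $u,v\in P$. By Lemmas~\ref{lem:cover} and~\ref{lem:closure}, the interval $[u,v]$ contains a cover if and only if some member of $\I$ contains $u$ but not $v$.

For Theorem~\ref{thm:main} we check Theorem~\ref{thm:crit}\ref{it:abc}. Condition~\ref{it:a} can be read off from $\I$ by the same two lemmas. For~\ref{it:b} consider each irreducible ideal $I$ such that $I^*\setminus I$ has no least element, and take $p_1,p_2,w$ as in Lemma~\ref{lem:irr}\ref{it:i2}. We claim that $h^{-1}(I)$ has a greatest element if and only if $f_0(p_1)\not\leq f_0(w)$. One direction is Lemma~\ref{lem:irr}\ref{it:i2}. For the other let $m$ be the greatest element. Then $w\leq m\prec m\vee p_1$ and $h(m)\neq h(m\vee p_1)$, so $f_0(p_1)\not\leq f_0(w)$ by~\eqref{eq:f0}. Thus~\ref{it:b}, and dually~\ref{it:c}, can be checked in time $2^{O(n)}$.
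\end{proof}

\section{Partial lattices without meets}\label{sec:join}

In this section no meets are defined in $P$. Then the filters of $P$ are just the non-empty up-sets. So $\bar h(u\wedge v)=\bar h(u)\cup\bar h(v)$, which says that the elements of $P$ are meet prime in $F$.

\begin{lemma}\label{lem:join}
\begin{enumerate}
\item\label{it:j1} If $p\in P$ and $w\not\leq p$, then $(w,p)$ is separable.
\item\label{it:j2} $F$ is weakly atomic if and only if condition~\ref{it:b} holds.
\item\label{it:j3} Let $I_1,I_2,I_3$ be distinct irreducible ideals with $I_1^*=I_2^*=I_3^*$ whose pairwise intersections coincide. Then none of the sets $I_j^*\setminus I_j$ has a least element, and at most one of the sets $h^{-1}(I_j)$ has a greatest element. In particular $F$ is not weakly atomic.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:j1} As $p$ is meet prime, there is an epimorphism from $F$ onto the two-element lattice that sends exactly the elements below $p$ to $0$. It is bounded, the least preimage of $1$ being the meet of the generators sent to $1$.

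\ref{it:j2} Condition~\ref{it:a} holds by~\ref{it:j1}. For an irreducible filter $U$ the set $U^*\setminus U$ is a singleton, which gives~\ref{it:c}. Now apply Theorem~\ref{thm:crit}.

\ref{it:j3} The $I_j$ are pairwise incomparable. Let $I_0$ be their intersection, and let $p_j$ be minimal in $I_j\setminus I_0$. The $p_j$ are distinct, and $p_j$ is minimal in $I_i^*\setminus I_i$ whenever $i\neq j$. This proves the first assertion.

Suppose that $h^{-1}(I_i)$ has a greatest element $m_i$ for $i=1,2$. By Lemma~\ref{lem:irr}\ref{it:i1} every element strictly above $m_i$ is above $p_3$, and we can choose $f\in\B$ that separates $(p_3,m_1)$ and $(p_3,m_2)$. Then $\alpha_ff(m_i)=m_i$, and $f(m_i)$ is meet irreducible with upper cover $f(m_i\vee p_3)$. Further $h(m_2\wedge p_3)\subseteq I_0$ yields $m_2\wedge p_3\leq m_1$. Thus
\[ f(m_2)\wedge f(p_3)\leq f(m_1)\quad\text{and}\quad f(m_2)^*\wedge f(p_3)=f(p_3)\not\leq f(m_1), \]
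and the same holds with $1$ and $2$ exchanged. So $f(m_1)$ and $f(m_2)$ form a cycle for the dual of $\to$. By the dual of Lemma~\ref{lem:drop} we get $m_1\in P$. But $m_1$ is not meet prime, since it is above $m_2\wedge p_3$ and above neither meetand. This is a contradiction.
\end{proof}

We can now verify Example~\ref{ex:M3}. If $u<v$ are in $P^\wedge$, then some $p\in P$ is above $u$ and not above $v$. So $(v,u)$ is separable by Lemma~\ref{lem:join}\ref{it:j1}. The ideals $\{0,a\}$, $\{0,b\}$, $\{0,c\}$ satisfy the assumptions of Lemma~\ref{lem:join}\ref{it:j3}, and by symmetry none of their preimages has a greatest element. By Lemma~\ref{lem:irr}\ref{it:i2}, the element $w=a\vee(b\wedge c)$ is not above $b$ and $(b,w)$ is not separable. Hence $[w,1]$ is non-trivial and contains no cover.

\begin{proof}[Proof of Corollary~\ref{cor:sd}]
Let $P$ be $S$ with all joins and no meets defined. Then $\Id(P)\cong S$. Suppose $I$ is irreducible and $I^*\setminus I$ has distinct minimal elements $p_1,p_2$. Then $I\vee h(p_1)=I\vee h(p_2)=I^*$ but $I\vee(h(p_1)\cap h(p_2))=I$, which contradicts join semidistributivity. So~\ref{it:b} holds, and Lemma~\ref{lem:join}\ref{it:j2} applies.
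\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\varphi$ be a conjunction of non-empty clauses in variables $x_1,\dots,x_n$. We construct in polynomial time a partial lattice $P$ without meets such that $F(P)$ is weakly atomic if and only if $\varphi$ is unsatisfiable.

Let $\Lambda$ be the set of literals, $Z:=\{a_1,a_2,a_3,z_0,\dots,z_n\}$ and $E:=\Lambda\cup Z$. A \emph{conflict} is a set $\{x_i,\neg x_i\}$ or the set of negations of the literals of a clause. Call a subset of $E$ \emph{closed} if it respects the following rules:
\begin{align*}
 \{a_i,a_j\}&\Rightarrow z_0&&\text{for }i\neq j,\\
 \{z_{i-1},\ell\}&\Rightarrow z_i&&\text{for }1\leq i\leq n\text{ and }\ell\in\{x_i,\neg x_i\},\\
 \{z_n\}&\Rightarrow a_j&&\text{for }j=1,2,3,\\
 S&\Rightarrow z&&\text{for each conflict }S\text{ and each }z\in Z.
\end{align*}
Let $\cl$ be the associated closure operator. Let $P$ consist of $\emptyset$ and the sets $\cl(S)$, where $S$ is a singleton, the premise of a rule, or $E$. Order $P$ by inclusion, and for each such $S$ declare $\cl(S)$ to be the defined join of $\{\cl(\{e\})\mid e\in S\}$. Then $C\mapsto\{p\in P\mid p\subseteq C\}$ is an isomorphism from the lattice of closed sets onto $\Id(P)$, with inverse $I\mapsto\{e\in E\mid\cl(\{e\})\in I\}$.

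Assume $\varphi$ is satisfiable, and let $T\subseteq\Lambda$ be the set of literals that are true under a satisfying assignment. The closed sets that contain $T$ but not $Z$ are $T$ and $T\cup\{a_j\}$ for $j=1,2,3$. Also $T\cup Z$ is closed. So the ideals corresponding to the three sets $T\cup\{a_j\}$ satisfy the assumptions of Lemma~\ref{lem:join}\ref{it:j3}, and $F(P)$ is not weakly atomic.

Assume $\varphi$ is unsatisfiable. We claim that $|C'\setminus C|=1$ whenever $C\prec C'$ are closed sets. No rule has a literal as its conclusion. So if $C'\setminus C\subseteq\Lambda$, then $C\cup\{\ell\}$ is closed for each $\ell\in C'\setminus C$, and the claim holds. Otherwise $C'=\cl(C\cup\{z\})$ for some $z\in Z\setminus C$, and so $C'\setminus C\subseteq Z$. Since $Z\not\subseteq C$, the set $C\cap\Lambda=C'\cap\Lambda$ contains no conflict. As $\varphi$ is unsatisfiable, it contains neither $x_i$ nor $\neg x_i$ for some $i$. List $Z$ as
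\[ z_i,\dots,z_n,\ a_1,a_2,a_3,\ z_0,\dots,z_{i-1}. \]
For each rule with premise in $C'$, the conclusion comes later in this list than all members of $Z$ in the premise. Hence adding to $C$ the last element of $C'\setminus C$ gives a closed set, and the claim follows.

Now let $I$ be an irreducible ideal, and let $C$ and $C\cup\{e\}$ be the closed sets that correspond to $I$ and $I^*$. Then $\cl(\{e\})$ is the least element of $I^*\setminus I$. So $F(P)$ is weakly atomic by Lemma~\ref{lem:join}\ref{it:j2}.
\end{proof}

\section{Deciding boundedness in polynomial time}\label{sec:poly}

Let $P$ again be an arbitrary finite partial lattice. By~\cite[Section 5]{DMR}, $F(P)$ is lower bounded if and only if the finite lattice $P^\vee\cong\Id(P)$ is. The latter may have exponential size. We show that J\'onsson's test by refinement of join covers (see~\cite[Chapter II]{FJN}) can be run on the defined joins alone.

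For $X\subseteq P$ let $\dn X$ be the down-set and $\langle X\rangle$ the ideal generated by $X$. Set $S_0:=\emptyset$. Let $S_{k+1}$ be the set of $p\in P$ such that
\[ p\in\langle S_k\cap\dn T\rangle\quad\text{for every defined join }\bigvee T\geq p\text{ with }p\notin\dn T. \]
These sets form an ascending chain, and its union $S$ is computable in polynomial time.

\begin{lemma}\label{lem:support}
Let $X$ be a non-empty down-set of $P$ and $p\in S_{k+1}$. If $p\in\langle X\rangle\setminus X$, then $p\in\langle S_k\cap X\rangle$.
\end{lemma}

\begin{proof}
We use induction on $k$. Note that $S_k\cap\langle X\rangle\subseteq\langle S_k\cap X\rangle$; this is trivial for $k=0$ and follows from the induction hypothesis otherwise. The ideal $\langle X\rangle$ arises from $X$ by repeatedly adding all elements below a defined join $\bigvee T$ whose joinands are already present. At the step that adds $p$ we have $p\leq\bigvee T$ and $p\notin\dn T$. Hence
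\[ p\in\langle S_k\cap\dn T\rangle\subseteq\langle S_k\cap\langle X\rangle\rangle\subseteq\langle S_k\cap X\rangle.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The join irreducibles of $\Id(P)$ are the ideals $h(p)$ for which $h(p)\setminus\{p\}$ is an ideal. We identify them with a subset $J$ of $P$, which is computable in polynomial time. We claim that $\to$ has no cycles on $J$ if and only if $J\subseteq S$.

Let $p\in J\cap S_{k+1}$, and let the ideal $C$ witness $p\to r$. For $X:=h(r)\cup C$ we have $p\in\langle X\rangle\setminus X$ and $p\notin\langle X\setminus\{r\}\rangle$. So $r\in S_k$ by Lemma~\ref{lem:support}. Thus there are no cycles if $J\subseteq S$. Conversely assume that there are no cycles and $J\not\subseteq S$. Then some $p\in J\setminus S$ has all its successors under $\to$ in $S$. By~\ref{it:L1} we get $p\in\langle S\cap\dn T\rangle$ for every defined join $\bigvee T\geq p$ with $p\notin\dn T$. So $p\in S$, a contradiction.

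By~\ref{it:L3} this decides lower boundedness of $F(P)$ in polynomial time, and upper boundedness is dual. By Kostinsky's Theorem~\cite[Corollary 5.9]{FJN}, $F(P)$ is projective if and only if it is bounded and satisfies Whitman's condition, that is, \eqref{eq:D} without its third alternative. Whitman's condition holds in $F(P)$ if and only if it holds for the defined meets and joins of $P$ (see the end of~\cite[Section 5]{DMR}), and this can be checked in polynomial time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi}
T.~Bichoupan.
\newblock Complexity results for implication bases of convex geometries.
\newblock Preprint, 2022.

\bibitem{Co}
S.~S. Cosmadakis.
\newblock The word and generator problems for lattices.
\newblock {\em Inform. and Comput.}, 77:192--217, 1988.

\bibitem{Day70}
A.~Day.
\newblock A simple solution to the word problem for lattices.
\newblock {\em Canad. Math. Bull.}, 13:253--254, 1970.

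\bibitem{Day77}
A.~Day.
\newblock Splitting lattices generate all lattices.
\newblock {\em Algebra Universalis}, 7:163--169, 1977.

\bibitem{Day92}
A.~Day.
\newblock Doubling constructions in lattice theory.
\newblock {\em Canad. J. Math.}, 44:252--269, 1992.

\bibitem{Dean}
R.~A. Dean.
\newblock Free lattices generated by partially ordered sets and preserving bounds.
\newblock {\em Canad. J. Math.}, 16:136--148, 1964.

\bibitem{DMR}
W.~DeMeo, P.~Mayr, and N.~Ru\v{s}kuc.
\newblock Bounded homomorphisms and finitely generated fiber products of lattices.
\newblock 2019. arXiv:1907.01378 is~\emph{not} this paper; see arXiv:1907.08046.

\bibitem{Fr}
R.~Freese.
\newblock Finitely presented lattices: canonical forms and the covering relation.
\newblock {\em Trans. Amer. Math. Soc.}, 312:841--860, 1989.

\bibitem{FJN}
R.~Freese, J.~Je\v{z}ek, and J.~B. Nation.
\newblock {\em Free lattices}, volume~42 of {\em Mathematical Surveys and Monographs}.
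\newblock American Mathematical Society, Providence, RI, 1995.

\bibitem{FN}
R.~Freese and J.~B. Nation.
\newblock Free and finitely presented lattices.
\newblock In {\em Lattice theory: special topics and applications. Vol.~2}, pages 27--58. Birkh\"auser/Springer, Cham, 2016.

\bibitem{McK}
R.~McKenzie.
\newblock Equational bases and nonmodular lattice varieties.
\newblock {\em Trans. Amer. Math. Soc.}, 174:1--43, 1972.

\bibitem{NP}
J.~B. Nation and G.~Paolini.
\newblock Elementary properties of free lattices II: Decidability of the universal theory.
\newblock 2025. arXiv:2504.09128.

\end{thebibliography}

\end{document}
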